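# An exact maximum-entropy principle for non-extremal black $p$-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Ohshima's thermodynamical model, proposed as an ansatz that fits one family of black $p$-brane solutions, follows exactly from the supergravity constraint equation. We consider time-symmetric initial data that are uniform along the brane, with no symmetry in the transverse space. Their largest entropy at given energy and charge is obtained by maximizing the corresponding near extremal quantity over the parameter of the model. Given positivity of energy, this identity also holds with a transverse torus, where the dominant configuration is not known. We derive from it concavity laws valid in every phase and a sharp entropy bound for ten-dimensional brane throats.

## I. Introduction

The counting of black hole states by D-branes [1] relies on supersymmetry. Close to extremality there is still a useful description in terms of a thermal gas on the branes [2, 3]. Whether this gas also determines the entropy far from extremality is a much harder question.

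Danielsson, Güijosa and Kruczenski [4] placed one gas on branes and another on antibranes, and maximized the entropy over the number of pairs. They found the supergravity entropy up to a constant factor. The same holds for general $p$, for rotation and for several charges [5]. Ohshima [6] removed the factor by using a single gas with an adjustable number of degrees of freedom. His model is an ansatz. It was checked against the spherically symmetric solution, and its explanation was left open.

Two other lines of work come close to this question. Boosts and dualities relate neutral, non-extremal and near extremal solutions, including the phases on a transverse circle [7]. These maps act on static solutions, one at a time. Penrose inequalities, on the other hand, bound the entropy of arbitrary initial data [8–10], and can be read as maximum-entropy statements [11]. For asymptotically flat Einstein–Maxwell data they are known with charge [12, 13], and [13] obtains the charged bound by reduction to the neutral one. Such a reduction gives an inequality in one direction, and its sharpness is checked on an explicit solution.

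In this paper we prove that the model of [6] is an identity between two maximum entropies, one far from extremality and one near it. Both maxima run over initial data that need not be static, and may have several horizons and no transverse symmetry. The proof uses neither a black brane solution nor a Penrose inequality, so it applies even when the maximizer is unknown. Its main new ingredient is a converse to the reduction just mentioned. We construct a flow that adds charge to arbitrary data and brings them toward extremality with arbitrarily small loss of entropy.

Section II recalls the black $p$-brane and the earlier models. Section III states the theorem and its consequences, constructs two maps between initial data, and gives the proof. Section IV discusses the scope of the result.

## II. Black $p$-brane thermodynamics and earlier models

### A. The black $p$-brane

We take $0\le p\le 6$ and set $2\kappa^2=1$. The action is

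$$
I=\int d^{10}x\sqrt{-g}\,\Big(R-\tfrac12(\partial\phi)^2-\tfrac12e^{a\phi}|F|^2\Big),\qquad a^2=\frac{(p-3)^2}{4},\tag{2.1}
$$

where $F$ is a closed $(8-p)$-form and $|F|^2=F^2/(8-p)!$. The brane wraps a torus $T^p$ of unit volume. We normalize the charge $N$ to equal the extremal mass, and use the area $A$ in place of the entropy $S=4\pi A$.

Let $d=7-p$, and let $\omega$ be the volume of the unit $S^{d+1}$. The black brane is built from $f=1-\mu^d/r^d$ and $H=1+L^d/r^d$, with $L^d=\mu^d\sinh^2\gamma$. It has [3]

$$
E=\omega\mu^d(d+1+d\sinh^2\gamma),\qquad N=d\,\omega\mu^d\sinh\gamma\cosh\gamma,\qquad A=\omega\mu^{d+1}\cosh\gamma .\tag{2.2}
$$

### B. Thermodynamical models

#### 1. Near extremality

For $\gamma\gg1$, the energy above extremality of a brane with charge $K$ is

$$
e_{\rm gas}(A,K)=\Big(\frac d2+1\Big)\omega\mu^d,\qquad A^2=\frac{\omega K}{d}\,\mu^{d+2}.\tag{2.3}
$$

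This is the gas of [2, 3]. For $p=3$ its energy is proportional to $K^2T^4$.

#### 2. Far from extremality

In microcanonical form, the model of [6] is

$$
E=\sqrt{N^2+n^2}+e_{\rm gas}\big(A,\ \sqrt{N^2+n^2}+n\big).\tag{2.4}
$$

Maximizing $A$ over $n\ge0$ at fixed $E$ and $N$ gives (2.2). We will use the variable

$$
K=\sqrt{N^2+n^2}+n\ \ge N,\qquad\text{so that}\qquad \sqrt{N^2+n^2}=\frac12\Big(K+\frac{N^2}{K}\Big).\tag{2.5}
$$

#### 3. Relation to the present work

Only the maximizing value of $n$ has a gravitational meaning in [6]. For (2.4) to be a true maximum-entropy principle, two more things are needed. The entropy it assigns to every $n$ must be available to actual configurations, and no configuration may have more entropy than the best $n$. We prove both, with $e_{\rm gas}$ replaced by the least energy of near extremal data in the given transverse space.

## III. Maximum entropy of non-extremal $p$-branes

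### A. The exact form of the model

**Initial data.** Let the transverse space be asymptotic to $\mathbb R^{d+2}\times T^k$, with a fixed flat torus $T^k$. From now on

$$
m=9-p,\qquad d=7-p-k\ge1 .
$$

Let $M$ be a connected oriented $m$-manifold with nonempty compact boundary, which coincides with this model outside a compact set. We consider time-symmetric data on $M\times T^p$ with spatial metric

$$
e^{-2p\chi/(m-1)}\,\hat g+e^{2\chi}\,dy^2 .
$$

Here $\hat g,\chi,\phi,F$ are arbitrary smooth fields on $M$ with $dF=0$. We allow additional neutral matter of non-negative energy density. The Hamiltonian constraint then reads

$$
R_{\hat g}\ge\tfrac12|d\phi|^2+\frac{8p}{m-1}|d\chi|^2+\tfrac12e^{\Lambda}|F|^2,\qquad \Lambda=a\phi+\frac{2p(m-2)}{m-1}\chi ,
$$

with norms taken in $\hat g$.

For every $p$ we have $a^2+\frac{p(m-2)^2}{4(m-1)}=\frac{2m}{m-1}$. By the Cauchy–Schwarz inequality, the two scalar terms therefore sum to at least $\frac{m-1}{4m}|d\Lambda|^2$. Equality holds when $\phi$ and $\chi$ are suitable multiples of $\Lambda$. So we lose nothing by setting $e^\Lambda=H^{-m/(m-1)}$ and working with

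$$
R_{\hat g}\ge\frac{m}{4(m-1)}|d\ln H|^2+\tfrac12H^{-m/(m-1)}|F|^2 .\tag{3.1}
$$

Write $\hat g=H^{1/(m-1)}g$ and $F=\iota_B{\rm vol}_g$. Unless we say otherwise, norms and derivatives now refer to $g$. The constraints become

$$
\rho:=R_g-\frac{\Delta H}{H}+\frac{|\nabla H|^2-|B|^2}{2H^2}\ge0,\qquad {\rm div}\,B=0 .\tag{3.2}
$$

The physical area of a hypersurface is $\oint\sqrt H\,dA_g$. Up to a positive factor, its physical mean curvature is

$$
\theta={\rm div}\,\nu+\tfrac12\partial_\nu\ln H ,
$$

where the unit normal $\nu$ points toward infinity.

For $\delta>0$, we call $(M,g,H,B)$ a **$\delta$-datum** if the following hold.

- The constraints (3.2) are satisfied, $H>0$, and $\rho$ is integrable.
- The boundary is a horizon or is trapped: $\theta\le0$ on $\partial M$.
- For some $q\in(d/2,d)$, the differences $g-g_{\rm flat}$ and $H-\delta$ are $O(r^{-q})$, and $B=O(r^{-q-1})$. Each derivative gains a factor $r^{-1}$.

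Its charge $K\ge0$ is the flux of $B$. Its area $A$ is the infimum of the physical areas of surfaces enclosing $\partial M$. We also define

$$
\mathcal M=\oint_\infty(\partial_jg_{ij}-\partial_ig_{jj}-\partial_i\ln H)\,\nu^i,\qquad e=\mathcal M-\frac K\delta .\tag{3.3}
$$

For $\delta=1$, $\mathcal M$ is the ten-dimensional ADM energy and $e$ is the energy above extremality. The scaling $(H,B)\to\alpha(H,B)$ preserves $\rho$ and $\theta$, and acts by

$$
(\delta,K,A,\mathcal M,e)\ \to\ (\alpha\delta,\ \alpha K,\ \sqrt\alpha\,A,\ \mathcal M,\ e).\tag{3.4}
$$

We need one physical input:

**(P)** Every datum with $B=0$ has $\mathcal M\ge0$.

For $k=0$ this is the positive mass theorem. For $k>0$ one must exclude bubbles of nothing, so we restrict $M$ to either of two classes. Both are preserved by the doublings and cuts made below.

- $M$ is spin, with the periodic spin structure on $T^k$. Then Witten's spinor argument [14] gives (P) for every $p$.
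- The projection of the end to $T^k$ extends over $M$, and $p\ge2$. A complete manifold of dimension at most seven with $R\ge0$ has non-negative mass in any $\pi_1$-injective end of this type [15], and this gives (P).

In each case the theorem is applied to $\hat g$ on the smooth double of Lemma 2.

Let $E_*(A,N)$ be the infimum of $\mathcal M$ over $1$-data with charge $N$ and area at least $A$. Let $e_\delta(A,K)$ be the infimum of $e$ over $\delta$-data with charge $K$ and area at least $A$. By (3.4),

$$
e_\delta(A,K)=E_*\big(A/\sqrt\delta,\ K/\delta\big)-K/\delta .
$$

Thus $\delta\to0$ is the usual near extremal limit.

---

**Theorem.** *Assume (P). The limit $e_0=\lim_{\delta\to0}e_\delta$ exists, and for all $A>0$ and $N\ge0$,*

$$
E_*(A,N)=\inf_{K\ge N,\ K>0}\Big[\frac12\Big(K+\frac{N^2}{K}\Big)+e_0(A,K)\Big].\tag{3.5}
$$

*Moreover, for every $0<\delta<1$,*

$$
E_*(A,N)=\inf_{K\ge N,\ K>0}\big[U_\delta(K,N)+e_\delta(A,K)\big],\qquad 
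U_\delta=\frac{K-\sqrt{(1-\delta)(K^2-\delta N^2)}}{\delta}.\tag{3.6}
$$

---

To express this in terms of entropy, let $S_*(E,N)$ be the supremum of $4\pi A$ subject to $E_*(A,N)<E$. Define $S_0(e,K)$ from $e_0$ in the same way, and let an empty supremum be zero. Then (3.5) becomes

$$
S_*(E,N)=\sup_{n}\ S_0\Big(E-\sqrt{N^2+n^2},\ \sqrt{N^2+n^2}+n\Big).
$$

This is the model (2.4), now for the true maximum entropy. It has the following consequences.

(i) In every phase, the parameter of the model is $n=TS/2$ and the chemical potential is $\Phi=N/K$.

(ii) $E_*$ is jointly concave in $A^2$ and $N^2/A^2$. In particular, for neutral Kaluza–Klein black holes, $T/S$ never increases with $S$ along the curve of maximum entropy.

(iii) For $k=0$ we have $e_0=e_{\rm gas}$, and the value given by (2.4) is the maximum over all data.

(iv) For $k=0$, the bound $e\ge e_{\rm gas}(A,K)$ also holds for data asymptotic to the brane throat itself.

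(v) The theorem extends to orthogonally intersecting branes.

We derive (i)–(iii) here, and (iv) and (v) in Section III D.

**Consequences (i) and (ii).** By (3.4), $e_0$ depends only on $s=K/A^2$ and does not increase with $s$. Since $K+N^2/K\ge2N$, the values $K<N$ can be included in (3.5) without changing the infimum. Hence

$$
E_*=\inf_{s>0}\Big[\frac s2A^2+\frac1{2s}\frac{N^2}{A^2}+e_0(1,s)\Big].
$$

This is an infimum of affine functions of $(A^2,N^2/A^2)$, which gives (ii).

For $N>0$, choose a minimizing sequence in (3.5). It is bounded, because $e_0\ge0$ as shown below, so a subsequence converges to some $K$. The limiting affine function touches $E_*$ from above. Wherever $E_*$ is differentiable, and so almost everywhere,

$$
\Phi=\partial_NE_*=\frac NK,\qquad TS=A\,\partial_AE_*=K-\frac{N^2}{K}=2n .
$$

**Consequence (iii).** For an asymptotically flat metric with non-negative scalar curvature and least enclosing area $A$, the Riemannian Penrose inequality states

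$$
E\ge E_{\rm Sch}(A):=(d+1)\,\omega\,(A/\omega)^{d/(d+1)} .
$$

It is proved in [8, 9] for $m\le7$ and in [10] for all $m$. By (3.1) it applies to $\hat g$. Using (3.5) at $N=0$ together with (3.4), we obtain

$$
e_0(A,K)\ge E_{\rm Sch}(\sqrt x\,A)-\tfrac12xK\qquad\text{for all }x>0.\tag{3.7}
$$

Take $\mu$ from (2.3) and $x=d\,\omega\mu^d/K$. Then $\sqrt xA=\omega\mu^{d+1}$, and the right side equals $e_{\rm gas}$.

Conversely, the brane (2.2) with this $\mu$ and charge $K/\delta$ has area at least $A/\sqrt\delta$. Its excess energy tends to $e_{\rm gas}$ as $\delta\to0$. So $e_0=e_{\rm gas}$. The bracket in (3.5) is then convex in $K$, and its minimum at $K=d\,\omega\mu^d\cosh^2\gamma$ reproduces (2.2).

### B. Near extremal and non-extremal initial data

#### 1. Changing $H$ at fixed $g$

Both of our maps keep $g$ and replace $(H,B)$ by $(GH,B')$, where $G>0$. Put $X=H\nabla G$. Substitution in (3.2) gives

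$$
\rho'=\rho+\frac{\Gamma}{2G^2H^2},\qquad \Gamma=G^2|B|^2-|B'|^2+|X|^2-2GH\,{\rm div}X .\tag{3.8}
$$

If $G=\delta'/\delta+O(r^{-q})$, then (3.3) gives

$$
\mathcal M'=\mathcal M-\frac1{\delta'}\oint_\infty X\cdot\nu .\tag{3.9}
$$

Quadratic terms drop out of fluxes at infinity because $2q>d$. In each application $\Gamma=O(r^{-2q-2})$, so $\rho'$ is integrable. We need three lemmas.

**Lemma 1.** *Let $b$ be smooth on $[z_0,z_1]$. On a $\delta$-datum there is a unique smooth $z:M\to[z_0,z_1]$ with*

$$
{\rm div}\big(H\nabla z+b(z)B\big)=0,\qquad z|_{\partial M}=z_0,\qquad z=z_1+O(r^{-q}).
$$

*It satisfies $\partial_\nu z>0$ on $\partial M$. The flux of $H\nabla z+b(z)B$ is at least $b(z_0)K$. This flux is continuous under convergence of $z_1$ and uniform convergence of $b$ with bounded Lipschitz constant. Existence and the flux bound also hold if $\partial M$ is replaced by a second end on which $z=z_0+O(r^{-q})$.*

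*Proof.* Extend $b$ to a bounded smooth function, and cut off each end at a large radius. The Schauder fixed point theorem solves the Dirichlet problem on this compact region. Since ${\rm div}B=0$, the equation is

$$
H\Delta z+\big(\nabla H+b'(z)B\big)\cdot\nabla z=0 .
$$

The maximum principle gives $z_0\le z\le z_1$. Thus $\partial_\nu z\ge0$ on the inner boundary, which is the flux bound.

Since $0<q<d$, the function $r^{-q}$ is a supersolution at large $r$. It controls the decay in each end, independently of the cutoff. Elliptic estimates let us remove the cutoff. Rescaled estimates on balls of radius $r/2$, with $T^k$ unwrapped, give the decay of derivatives. Hopf's lemma gives $\partial_\nu z>0$.

For uniqueness we use Trudinger's test function [16]. The difference $w$ of two solutions obeys ${\rm div}(H\nabla w+\tilde b\,wB)=0$ with $\tilde b$ bounded. Testing against the function equal to $1/\eta-1/w$ on $\{w>\eta\}$, and zero elsewhere, gives

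$$
\int_{w>\eta}|\nabla\ln w|^2\le C\int|B|^2<\infty .
$$

The function $\ln\max(w/\eta,1)$ vanishes on $\partial M$, so it stays bounded in $L^2_{\rm loc}$ as $\eta\to0$. Hence $w\le0$, and likewise $w\ge0$.

Finally, the barrier and the local $C^{1,\alpha}$ estimates depend on $b$ only through its Lipschitz constant. Compactness and uniqueness give continuity of the flux. ∎

**Lemma 2.** *Consider a $\delta$-datum with area $A$.*

*(a) At fixed $\delta$ and $K$, and with an arbitrarily small change of $\mathcal M$, we can arrange that $\theta<0$ on $\partial M$, that $\rho>0$ near $\partial M$, and that the area exceeds $A$.*

*(b) The double of this new datum can be smoothed near the seam so that (3.2) holds and every surface separating the two ends has area at least $A$.*

*Proof.* (a) Let ${\rm div}(H\nabla\psi)=0$, with $\psi=1$ on $\partial M$ and $\psi\to0$ at infinity. Take $B'=B$ and $G=w^2$, where $w=1+\epsilon(\psi-\psi^2/4)$. Then

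$$
\Gamma=(w^4-1)|B|^2+2\epsilon w^3H^2|\nabla\psi|^2 .
$$

Since $\partial_\nu\psi<0$ on $\partial M$, both inequalities become strict. The large surfaces $r={\rm const}$ form a mean-convex foliation, so only surfaces in a compact set matter for the infimum of area. Since $w>1$ on that set, the area increases strictly.

(b) We use the form (3.1) and double in Gaussian normal coordinates of $\hat g$. Pull back $H$ and $F$ by the folding map. Then $H$ is Lipschitz, $F$ is bounded and weakly closed, and the right side of (3.1) is continuous.

On a collar, write $F$ as a smooth closed form plus $d\zeta$, with $\zeta$ Lipschitz. Mollify $\zeta$ and $\ln H$ in the normal coordinate, and interpolate back where they are already smooth. Since the squared norms are convex, the right side of (3.1) increases by an arbitrarily small amount.

For the metric we use Theorem 5 of [17]. It says that two metrics which agree on a boundary, and have strictly ordered mean curvatures there, can be joined in a thin collar. The scalar curvature falls below the smaller of the two by an arbitrarily small amount, and the interpolating metrics constructed there converge uniformly to the original one. We apply this to $\hat g$ and a smooth extension of its mirror image. The required ordering is exactly $\theta<0$. Because (3.1) was strict near the seam, it survives both changes.

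It remains to check the area. By the coarea formula, the area of a datum is the infimum of $\int\sqrt H|\nabla w|$ over functions with $w=0$ on $\partial M$ and $w=1$ near infinity. Let $\tilde w$ be a function on the unsmoothed double, equal to $1$ far out in the first end and $0$ far out in the second. Subtracting its mirror image gives an admissible $w$ on $M$, and

$$
\int_M\sqrt H|\nabla w|\le\int_{\rm double}\sqrt H|\nabla\tilde w| .
$$

So doubling loses no area. The loss from smoothing can be made smaller than the gain in (a). ∎

**Lemma 3.** *If $\theta<0$ on $\partial M$ and $\eta>0$, there is a smooth enclosing surface in the interior of $M$ with $\theta<0$ and area at most $A+\eta$.*

*Proof.* This is Gromov's mean-convex smoothing [18], used for a similar purpose in [10]. We give the argument because we need control of the area. We work in $\hat g$.

Minimize the area plus $h$ times the enclosed volume, for small $h>0$. The boundary $\partial M$ and the large surfaces $r={\rm const}$ are barriers. The minimizer $\Sigma$ lies in the interior and has area at most $A+\eta/2$. Its regular part has mean curvature $-h$.

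Let $\sigma$ be the distance from the enclosed region. A point of $\Sigma$ nearest to an outside point is regular, because its minimizing tangent cone lies in a half-space. For small $\tau$, the Riccati equation therefore gives $\Delta\sigma\le-h/2$ on the shell $\tau/2<\sigma<3\tau$. It also shows that the normal exponential map has Jacobian at most one, up to this distance and before the cut locus.

On the shell, $\nabla^2\sigma\le C\hat g$ as a measure, and $\nabla^2\sigma(\nabla\sigma,\cdot)=0$ almost everywhere. Consider a hyperplane whose normal makes an angle $\vartheta$ with $\nabla\sigma$. The trace of $\nabla^2\sigma-C'd\sigma^2$ over it is at most

$$
-\tfrac h2\cos^2\vartheta+\big((m-2)C-C'\big)\sin^2\vartheta .
$$

For large $C'$, the Hessian of $w=-e^{-C'\sigma}$ thus has uniformly negative trace over every hyperplane.

Now smooth $w$ by averaging $w(\exp_xv)$ over small $v$, as in [19]. Locally this is an average of pullbacks by diffeomorphisms $C^2$-close to the identity. Since $w$ is Lipschitz and its Hessian is bounded above, the strict trace inequality is preserved. Every regular level set of the smoothed function therefore has negative mean curvature.

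Write the smoothed function as $-e^{-C'\tilde\sigma}$. Then $\tilde\sigma\to\sigma$ uniformly and $|\nabla\tilde\sigma|\le1+o(1)$. By the coarea formula and the Jacobian bound, some regular level of $\tilde\sigma$ in $(\tau,2\tau)$ has area at most $(1+o(1))\,{\rm area}(\Sigma)$. ∎

#### 2. Moving away from extremality

The first map removes charge. A divergence-form equation with a lower barrier is also used to trade charge for ADM energy in [13], for Einstein–Maxwell data. Here the dilaton is present, and any fraction of the charge can be kept.

**Proposition 1.** *Let a $\delta$-datum be given, and let $\delta'>\delta$, $0\le v\le1$ and $\epsilon>0$. There is a $\delta'$-datum with charge $vK$, area at least $A$, and*

$$
\mathcal M'\le\mathcal M-K\sqrt{\Big(\frac1\delta-\frac1{\delta'}\Big)\Big(\frac1\delta-\frac{v^2}{\delta'}\Big)}+\epsilon .\tag{3.10}
$$

*Proof.* Work on the double of Lemma 2. Put $B'=vB$ and $Y(G)=\sqrt{(G-1)(G-v^2)}$, and solve

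$$
{\rm div}\Big[\frac YG\,(X-YB)\Big]=0 .\tag{3.11}
$$

We require $G\to\delta'/\delta$ in the first end and $G\to1+\eta$ in the second, with $\eta>0$ small. This is Lemma 1 with $dz=(Y/G)\,dG$ and $b=-Y^2/G$.

Expanding (3.11) gives

$$
2GH\,{\rm div}X=\Big(2-\frac{2GY_G}{Y}\Big)|X|^2+(4GY_G-2Y)\,X\cdot B .
$$

Since $2GY_G/Y-1=(G^2-v^2)/Y^2$, equation (3.8) becomes

$$
\Gamma=(G^2-v^2)\,\big|B-X/Y\big|^2\ge0 .\tag{3.12}
$$

A large surface $r={\rm const}$ in the second end has $\theta<0$, and we cut the manifold there. No area has decreased, because $G>1$. The flux bound of Lemma 1 gives

$$
\oint_\infty X\cdot\nu\ \ge\ Y(\delta'/\delta)\,K-O(\eta).
$$

Together with (3.9), this is (3.10). ∎

We record two special cases.

- For $v=1$, (3.10) says $e'\le e+\epsilon$. Hence $e_\delta$ is non-decreasing as $\delta\downarrow0$, and the limit $e_0$ exists.
- For $v=0$, letting $\delta'\to\infty$ and using (P) gives $e\ge0$ for every datum.

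This map also explains the replacement $L^d\to L^d+\mu^d$ noticed in [6]. Take $g=dr^2/f+r^2d\Omega^2$, and the throat with

$$
H=\frac{L^d+\mu^d}{r^d},\qquad |B|=\frac{d\,(L^d+\mu^d)}{r^{d+1}} .
$$

Choose $v=\tanh\gamma$ and $GH=1+L^d/r^d$. Then $X$ and $YB$ are both the outward radial field of length $d\sqrt f/r$. So the whole black brane, and not only its horizon, arises from this throat as the case $\Gamma=0$ of (3.12).

#### 3. Moving toward extremality

The second map adds charge. For $0\le\Phi\le1$ and $0<\delta\le1$, define

$$
c_\delta(\Phi)=\sqrt{1-\delta+\delta\Phi^2}.
$$

**Proposition 2.** *Let a $\delta$-datum with $\delta\le1$ be given. Let $0<\beta<1$ and $\delta'=\beta\delta$, and write $c=c_\delta(\Phi)$, $c'=c_{\delta'}(\Phi)$. There is a $\delta'$-datum $(M,g,GH,B')$ such that $\beta\le G\le1$, with $G=1$ and $\theta'\le\theta$ on $\partial M$, and*

$$
\mathcal M'-\frac{c'K'}{\delta'}=\mathcal M-\frac{cK}{\delta},\tag{3.13}
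$$

$$
\int_MH|\nabla G|^2\le2(1-\beta)\,\delta'\,(\mathcal M'-\mathcal M).\tag{3.14}
$$

*The charge $K'$ is continuous in $\Phi$ and exceeds $cK/c'$.*

*Proof.* Put $t=c/c'\in[0,1]$. Define $G(z)$ on $[0,z_1]$ by

$$
z=\int_G^1\sqrt{\frac{1-t^2u}{1-u}}\;du,\qquad G(z_1)=\beta .
$$

For $t=1$ this is $G=1-z$. For $t<1$, the substitution $G=1-w^2$ shows that $G(z)$ is smooth up to $z=0$, and

$$
G_z^2=\frac{1-G}{1-t^2G},\qquad G_{zz}=-\frac{1-t^2}{2(1-t^2G)^2}.
$$

The definition of $t$ gives $1-t^2\beta=(1-\beta)/c'^2$. Therefore

$$
\max|G_z|=-G_z(z_1)=c'\le1,\qquad z_1\le\frac{2(1-\beta)}{c'} .\tag{3.15}
$$

Apply Lemma 1 with $z_0=0$ and $b=tG(z)$. Set

$$
P=H\nabla z,\qquad B'=P+tGB .
$$

Then $B'$ is divergence-free. Its flux is $K'=\oint_{\partial M}P\cdot\nu+tK>tK$, and is continuous in $\Phi$. Also $\partial_\nu G\le0$ on $\partial M$, so $\theta'\le\theta$.

We have $X=G_zP$ and $H\,{\rm div}X=G_{zz}|P|^2-tG_z^2\,P\cdot B$. Equation (3.8) gives $\Gamma=0$ for $t=1$, and otherwise

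$$
\Gamma=(1-t^2)\,G^2\,\Big|B-\frac{tP}{1-t^2G}\Big|^2\ge0 .
$$

At infinity, $\oint X\cdot\nu=-c'(K'-t\beta K)$. By (3.9),

$$
\delta'(\mathcal M'-\mathcal M)=c'(K'-t\beta K),\tag{3.16}
$$

which is (3.13).

Finally, apply the divergence theorem to the divergence-free fields $B'$ and $B$:

$$
\int H|\nabla z|^2=\int(B'-tGB)\cdot\nabla z=z_1K'-tK\int_0^{z_1}G\,dz\le z_1(K'-t\beta K).
$$

Multiplying by $\max G_z^2$ and using (3.15) and (3.16) gives (3.14). ∎

### C. Exactness of the thermodynamical model

#### 1. Every value of $n$ is realized

Take any $\delta$-datum with $\delta<1$ and charge $K\ge N$, $K>0$. Apply Proposition 1 with $\delta'=1$ and $v=N/K$. The result has charge $N$, no smaller area, and energy at most $e+U_\delta(K,N)+\epsilon$. This proves "$\le$" in (3.6).

As $\delta\to0$, $U_\delta$ tends to $U_0:=\frac12(K+N^2/K)$. This gives "$\le$" in (3.5). We will also use

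$$
U_\delta\ge U_0\ge K/2,
$$

which follows from the arithmetic–geometric mean inequality.

#### 2. The maximization misses no configuration

We now prove "$\ge$" in (3.6). Proposition 2 preserves the area of $\partial M$. However, $G<1$ in the interior, so a smaller enclosing surface may appear. We therefore take many small steps and move the boundary outward after each one. This scheme is modelled on Bray's conformal flow [8].

*The choice of $\Phi$.* With $c=c_\delta(\Phi)$, we have the identity

$$
(Kc-\delta\Phi N)^2-(1-\delta)(K^2-\delta N^2)=\delta\,(K\Phi-Nc)^2 .
$$

For $K\ge N$ it implies

$$
\Phi N+\frac{K(1-c)}{\delta}\le U_\delta(K,N),\qquad\text{with equality if }K\Phi=Nc .\tag{3.17}
$$

Suppose the current datum has $K\ge N$. In Proposition 2, choose $\Phi$ so that

$$
K'(\Phi)\,\Phi=N\,c_{\delta'}(\Phi).
$$

For $N=0$, take $\Phi=0$. For $N>0$, the left side is smaller at $\Phi=0$. It is larger at $\Phi=1$, where $K'>K\ge N$. So a solution exists by continuity, and it has $K'\ge N$ because $c_{\delta'}(\Phi)\ge\Phi$.

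With this choice, (3.13) and (3.17) give

$$
e'+U_{\delta'}(K',N)=\mathcal M'-\frac{c'K'}{\delta'}+\Phi N=\mathcal M-\frac{cK}{\delta}+\Phi N\le e+U_\delta(K,N).\tag{3.18}
$$

*The iteration.* Fix the target value $\delta\in(0,1)$. Start from a $1$-datum with charge $N$ and energy $E$. By Lemma 2(a), at arbitrarily small cost in $E$, we may assume that $\theta<0$ and that its area $A_0$ exceeds $A$.

Let $\ell$ be a large integer, and put $\beta=\delta^{1/\ell}$ and $\eta=\ell^{-2}$. Given the $j$-th datum on $M_j$, take one step as above, so that $H_{j+1}=G_jH_j$. Then cut along the surface $\Sigma_{j+1}$ supplied by Lemma 3, and keep the unbounded component $M_{j+1}$. We discard any component of $\Sigma_{j+1}$ that does not bound it. Write $\Omega_j=M_j\setminus M_{j+1}$.

Cutting changes neither $K$ nor $\mathcal M$. Since $U_1(N,N)=N$, equation (3.18) shows that the final $\delta$-datum obeys

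$$
e_{(\ell)}+U_\delta(K_\ell,N)\le E .\tag{3.19}
$$

Here $e_{(\ell)}\ge0$ and $U_\delta\ge K_\ell/2$. It follows that $\mathcal M_\ell\le E+2E/\delta$, independently of $\ell$.

*The loss of area.* Let $A_j$ be the area of the $j$-th datum. Since $G_j\le1$, we have $A_{j+1}\le A_j+\eta$. Also $H_\ell\ge\delta H_0$, so the $g$-area of $\Sigma_\ell$ is bounded independently of $\ell$. The metric $g$ has never changed. Its isoperimetric inequality therefore gives

$$
\sum_j{\rm vol}_g(\Omega_j)\le\mathcal V ,
$$

with $\mathcal V$ independent of $\ell$.

Put $u=G_j^{-1/2}-1$. This function vanishes on $\partial M_j$, and $0\le u\le1$ for large $\ell$. For $\tau>0$, compare $\Sigma_{j+1}$ with the outer boundary of $\Omega_j\cap\{u<\tau\}$, measuring area with the weight $\sqrt{H_{j+1}}$. Since $\Sigma_{j+1}$ is within $\eta$ of the infimum, for almost every $\tau$ we have

$$
{\rm area}\big(\Sigma_{j+1}\cap\{u>\tau\}\big)\le{\rm area}\big(\Omega_j\cap\{u=\tau\}\big)+\eta .
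$$

Integrating over $\tau\in(0,1)$ and using the coarea formula gives

$$
\oint_{\Sigma_{j+1}}u\sqrt{H_{j+1}}\le\int_{\Omega_j}\sqrt{H_{j+1}}\,|\nabla u|+\eta\le\frac1{2\beta}\int_{\Omega_j}\sqrt{H_j}\,|\nabla G_j|+\eta .
$$

The surface $\Sigma_{j+1}$ encloses $\partial M_j$, and $\sqrt{H_j}=(1+u)\sqrt{H_{j+1}}$. Hence

$$
A_j\le A_{j+1}+2\eta+\frac1{2\beta}\int_{\Omega_j}\sqrt{H_j}\,|\nabla G_j| .
$$

Sum over $j$ and apply the Cauchy–Schwarz inequality. The bounds (3.14), with $\delta'\le1$, telescope, and we find

$$
A_0-A_\ell\le\frac2\ell+\frac1{2\beta}\sqrt{2(1-\beta)\,\mathcal V\,(\mathcal M_\ell-E)}\ \longrightarrow\ 0\qquad(\ell\to\infty).
$$

So $A_\ell\ge A$ for large $\ell$. Then (3.19) gives $e_\delta(A,K_\ell)+U_\delta(K_\ell,N)\le E$. This proves (3.6).

#### 3. The near extremal limit

It remains to prove "$\ge$" in (3.5). First let $N>0$. By (3.6), there are $\delta_i\to0$ and $K_i\ge N$ with

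$$
U_0(K_i,N)+e_{\delta_i}(A,K_i)\le E_*(A,N)+1/i .
$$

The $K_i$ are bounded, so we may assume $K_i\to K_*\ge N$.

Fix $K>K_*$. For large $i$, the scaling (3.4) with $\alpha=K/K_i>1$ increases area, so

$$
e_{\delta_iK/K_i}(A,K)\le e_{\delta_i}(A,K_i).
$$

In the limit, $e_0(A,K)\le E_*(A,N)-U_0(K_*,N)$. Letting $K\downarrow K_*$ proves the claim.

For $N=0$, take a $1$-datum with zero charge, energy $E$ and area at least $A$. Apply Proposition 2 with $\Phi=0$, and then rescale with $\alpha=1/\beta$. The result is a $1$-datum with charge $N'>0$. Its area is no smaller, because $G/\beta\ge1$.

In this step $t=0$, so $z$ is $2\sqrt{1-\beta}$ times a fixed function. By (3.13), the new energy is $E+O(1-\beta)$. Since $U_0(K,0)\le U_0(K,N')$, the right side of (3.5) at $N=0$ is at most

$$
E_*(A,N')\le E+O(1-\beta).
$$

Letting $\beta\to1$ completes the proof of the theorem. ∎

### D. Throat data and intersecting branes

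**Consequence (iv).** Put $W=(\nabla H+B)/H$. Then (3.2) and (3.3) become

$$
\Delta H={\rm div}(HW),\qquad \rho=R_g-{\rm div}\,W-\tfrac12|W|^2,\qquad e=\oint_\infty(\partial_jg_{ij}-\partial_ig_{jj}-W_i)\,\nu^i .
$$

These expressions make sense at $\delta=0$. For $k=0$, define a *throat datum* by the earlier conditions with $\delta=0$, together with $W=O(r^{-q-1})$, $K>0$, and $\theta<0$ on $\partial M$. For $p=3$ this class includes data asymptotic to $AdS_5\times S^5$ with no symmetry on the sphere.

The equation for $H$ is linear. It has a second solution $H_1$ that vanishes on $\partial M$ and tends to $1$ at infinity. To see this, use weighted Sobolev spaces with a decay rate in $(d/2,q)$. On these spaces the Dirichlet Laplacian is an isomorphism [20], and our operator is a compact perturbation of it. Its cokernel consists of decaying Dirichlet solutions of $\Delta w+W\cdot\nabla w=0$, which vanish by the maximum principle. The ratio $H_1/H$ also obeys an equation with no zeroth-order term, so $H_1\ge0$.

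Replace $H$ by $H+\delta H_1$, keeping $g$ and $W$. For small $\delta$ this is a $\delta$-datum with the same $e$, no smaller area, and charge $K+O(\delta)$. Apply Proposition 1 with $v=0$ and $\delta'=1/x$, then the Penrose inequality, and let $\delta\to0$. We obtain (3.7) with $e$ on the left, and hence

$$
e\ge e_{\rm gas}(A,K).
$$

The near extremal brane, cut just behind its horizon, gives equality. For $\mathcal N$ D3-branes of volume $V$, the bound reads

$$
S^4\le\frac{32\pi^2}{27}\,\mathcal N^2\,V\,e^3 .
$$

**Consequence (v).** Reducing orthogonally intersecting branes along their world-volumes gives closed $(m-1)$-forms $F_i$ with couplings $e^{\vec a_i\cdot\vec\phi}$, where [21]

$$
\vec a_i\cdot\vec a_j=4\delta_{ij}-\frac{2(m-2)}{m-1}.
$$

Write the part of $\vec\phi$ in the span of the $\vec a_i$ as $-\frac12\sum_i\vec a_i\ln H_i$, and put $\hat g=(\prod_iH_i)^{1/(m-1)}g$. The constraint becomes

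$$
R_g-\sum_i\Big[\frac{\Delta H_i}{H_i}-\frac{|\nabla H_i|^2-|B_i|^2}{2H_i^2}\Big]\ge0 .
$$

The contributions to $\theta$ and $\mathcal M$ are additive as well, and $e=\mathcal M-\sum_iK_i/\delta_i$. The area weight is $\prod_i\sqrt{H_i}$.

Each of our maps acts on one pair $(H_i,B_i)$. The other pairs only supply a fixed area weight, bounded above and below by positive constants. The scalar kinetic term is still a non-negative quadratic form, as Lemma 2 requires. Applying the proof to one charge at a time gives, for $N_i>0$,

$$
E_*(A,\vec N)=\inf_{K_i\ge N_i}\Big[\sum_i\frac12\Big(K_i+\frac{N_i^2}{K_i}\Big)+e_0(A,\vec K)\Big].
$$

## IV. Conclusion and Discussion

We have derived Ohshima's model from the Hamiltonian constraint. The term $\sqrt{N^2+n^2}$ is the energy needed to turn a near extremal configuration of charge $K$ into an asymptotically flat one of charge $N$. The charging flow shows that no other configuration does better. The model therefore holds for the maximum entropy over all the data considered, including those with a transverse torus or several charges. Equation (3.6) gives its exact form before the near extremal limit is taken.

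This goes beyond a reduction to the neutral problem. Proposition 1 with $v=0$ gives

$$
E_*(A,N)\ge\Phi N+E_*\big(A\sqrt{1-\Phi^2},\,0\big).
$$

By (3.5), the right side depends on $e_0$ only through its convex hull in $K$. The identity (3.5) needs no convexity, so it remains exact across first-order transitions, where $e_0$ is the minimum of two branches.

The result has definite limits. It is classical, and entropy means the least enclosing area on a time-symmetric slice. The data are uniform along the brane and may contain neutral matter, which our maps can generate. For $k>0$ we have not computed $e_0$ or shown that the infimum is attained. We have not treated rotation or the absorption probabilities discussed in [6]. Removing time symmetry is the natural next step, and the methods of [13] may be useful there.
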